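\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{glas}{Global assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bf Blow-up of cluster-cluster aggregation on $\Z^d$:\\[2mm]
the critical exponent at full density}
\vskip6mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the cluster-cluster model on $\Z^d$, a cluster of $n$ particles attempts to jump at rate $n^{-\alpha}$ and, when obstructed, links to one of the clusters in its way. For $d\geq2$ and a fully occupied lattice, we prove that every initial configuration blows up in finite time if $\alpha<-1/d$, and that this exponent is sharp. Such a result was known only for $\alpha\leq-1$. Started from isolated particles, the fully occupied model blows up at a strictly positive time for $-1\leq\alpha<-1/d$. At arbitrary density, we extend the known blow-up range from $\alpha<-1-2/d$ to $\alpha<-1-1/d$.
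\vskip4mm
\centerline{\textbf{Résumé}}
\vskip2mm
Dans le modèle d'agrégation amas-amas sur $\Z^d$, un amas de $n$ particules tente de sauter au taux $n^{-\alpha}$ et, s'il est bloqué, se lie à l'un des amas qui lui font obstacle. Pour $d\geq2$ et un réseau entièrement occupé, nous démontrons que toute configuration initiale explose en temps fini si $\alpha<-1/d$, et que cet exposant est optimal. Partant de particules isolées, l'explosion survient à un instant strictement positif pour $-1\leq\alpha<-1/d$. À densité quelconque, nous obtenons l'explosion pour $\alpha<-1-1/d$.
\end{abstract}

\section{Introduction, notation, and main results}

\subsection{Introduction}

In this paper we determine how fast large clusters have to be for cluster-cluster aggregation on a fully occupied lattice to produce an infinite cluster in finite time, whatever the initial configuration.

Cluster-cluster aggregation was introduced by Meakin \cite{Mea} and by Kolb, Botet, and Jullien \cite{KBJ} as a model of flocculation. The lattice version considered here, in which a cluster of size $n$ has a clock of rate $n^{-\alpha}$, was studied in dimension one by Berger, Procaccia, and Sharon \cite{BPS}, and in all dimensions by Berger, Procaccia, Schmid, and Sharon \cite{BPSS}. The latter authors show that clusters remain finite when $\alpha\geq0$. For $d\geq2$ and stationary ergodic initial configurations of density $p$, they prove blow-up when $p=1$ and $\alpha\leq-1$, and when $p<1$ and $\alpha<-1-2/d$. For $-1<\alpha<0$ and $d\geq 2$, blow-up is obtained there only from specially constructed initial configurations.

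Our first aim is to locate the threshold at full density. It is $-1/d$, for the following reason. A cluster of size $n$ uses each of its boundary edges at a rate of order at least $n^{-\alpha-1}$, and at least $n^{1-1/d}$ of these edges face the exterior. If they led to clusters of size at least $n$, the doubling rate would be of order at least $n^{-\alpha-1/d}$, and the doubling times would be summable for $\alpha<-1/d$. The difficulty is that a large cluster may be screened by a layer of smaller ones, of vanishing density, which may themselves be small because they were screened. We handle all these scales at once with a contour argument.

Our second aim concerns the natural initial condition, made of isolated particles. In \cite[Open Problem 2]{BPS} it was conjectured that clusters stay finite for all $d\geq2$ and $\alpha>-1$. The prediction was revised in \cite[Open Problem 1]{BPSS}, which asks for exponents $-1<\alpha_*\leq\alpha_c<0$ separating three regimes: immediate blow-up, blow-up at a positive time, and no blow-up. At full density we disprove the first conjecture, prove that the intermediate regime exists, and show that it begins exactly at $\alpha_*=-1$.

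Finally, we consider densities $p<1$, where clusters move. A Lyapunov function built on pairs of particles gives blow-up for $\alpha<-1-1/d$.

\subsection{Notation}

We write $\beta=-\alpha$, and $\|\cdot\|$ for the $\ell^1$ norm. The letter $e$ denotes one of the $2d$ unit vectors of $\Z^d$. Constants denoted by $c$ are positive and may change from line to line.

A \textit{configuration} consists of a set of occupied sites, each carrying one particle, and of a forest of nearest-neighbour edges between occupied sites, called \textit{links}. The connected components are the \textit{clusters}, which we identify with their sets of sites. For a cluster $C$, let $b_e(C)$ be the number of sites $x\in C$ such that $x+e$ belongs to another cluster. Each finite cluster $C$ makes \textit{attempts} in each direction $e$ at rate $|C|^\beta/(2d)$.
\begin{itemize}
\item If $b_e(C)=0$, the cluster is translated by $e$.
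\item Otherwise the attempt is \textit{blocked}. One of these $b_e(C)$ sites $x$ is chosen uniformly and the link $\{x,x+e\}$ is created. We say that the link is \textit{made by} $C$ and has \textit{tail} $x$.
\end{itemize}

\begin{defi}
A \textit{solution on $[0,T]$} is an adapted right-continuous process, on some filtered probability space, in which the transitions have the above intensities, no two attempts are simultaneous, and the cluster of every particle almost surely stays finite and makes finitely many attempts during $[0,T]$. It is \textit{stationary} if its law is invariant under the translations of $\Z^d$.

For a given initial law, the \textit{blow-up time} $t_b$ is the supremum of the $T\geq0$ for which a solution exists. Blow-up is \textit{immediate} if $t_b=0$ and \textit{eventual} if $0<t_b<\infty$.
\end{defi}

The terminology for blow-up is that of \cite{BPSS}. Uniqueness of solutions is never assumed.

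At \textit{full density} all sites are occupied and nothing moves. Let $C_t(x)$ be the cluster of the site $x$ at time $t$. The link $\{x,x+e\}$ is then made with tail $x$ at rate
\begin{equation}\label{eq:rate}
r_t(x,x+e)=\frac{|C_t(x)|^\beta}{2d\,b_e(C_t(x))}\,\id_{\{x+e\notin C_t(x)\}}.
\end{equation}
In the \textit{$M$-truncated process}, this rate is replaced by $0$ when $|C_t(x)|\geq M$. The truncated rates are bounded and of finite range, so this process exists for all times \cite{Lig}. We realise it by the usual \textit{graphical construction}. The directed edges carry independent Poisson processes of unit intensity on $]0,\infty[^2$, independent of the initial configuration, and a point $(t,u)$ makes the link if $u$ does not exceed the rate just before time $t$.

We use repeatedly the \textit{mass transport principle}: if $G(x,y)$ are non-negative random variables whose expectations are invariant under simultaneous translation of $x$ and $y$, then $\E\sum_yG(0,y)=\E\sum_xG(x,0)$.

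\subsection{Main results}

\begin{glas}
The dimension is $d\geq2$, the exponent $\alpha$ is negative, and all initial clusters are finite.
\end{glas}

The theorems below are proved in section \ref{sec:proof}. Section \ref{sec:appl} treats variants of the model.

\subsubsection{The threshold at full density}

\begin{theo}\label{thm:blow}
Let $\alpha<-1/d$. There exist $c_1,c_2>0$, depending only on $d$ and $\alpha$, such that the following hold for every initial configuration of full density, every $x\in\Z^d$, and every $T>0$.
\begin{enumerate}
\item If $M$ is a power of $2$, the $M$-truncated process satisfies
\[\Pro(|C_T(x)|<M)\leq c_1\exp(-c_2T).\]
\item If $c_1\exp(-c_2T)<1$, there is no solution on $[0,T]$. Hence $t_b$ is bounded by a constant depending only on $d$ and $\alpha$.
\end{enumerate}
\end{theo}

No stationarity is required here. Statement 2 was known for $\alpha\leq-1$ and stationary ergodic initial laws, in the form $t_b<\infty$ \cite[Theorem 2]{BPSS}. The next result shows that $-1/d$ cannot be improved.

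\begin{theo}\label{thm:sharp}
There exists a stationary ergodic initial law of full density from which, for every $\alpha\in\,]-1/d,0[$, there is a solution defined for all times.
\end{theo}

For every $\alpha<0$, some other stationary ergodic law blows up immediately \cite[Theorem 3]{BPSS}. At full density, blow-up therefore occurs always for $\alpha<-1/d$, depends on the initial law for $-1/d<\alpha<0$, and never occurs for $\alpha\geq0$ \cite[Theorem 1]{BPSS}.

\begin{rema}
Theorem 4 of \cite{BPSS} asserts that, for all $p\in\,]0,1]$ and all $\alpha>-1$, some stationary ergodic law of density $p$ never produces an infinite cluster. By theorem \ref{thm:blow}, this assertion fails for $p=1$ and $-1<\alpha<-1/d$. The discrepancy does not come from the precise rule for choosing the new link; see \S\ref{ssec:rules}. Theorem \ref{thm:sharp} is the case $p=1$, $\alpha>-1/d$ of the same assertion, and for this reason we give an independent proof of it. We make no claim about that assertion for $p<1$.
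\end{rema}

\subsubsection{Eventual versus immediate blow-up}

\begin{theo}\label{thm:eventual}
Suppose that initially all sites are occupied and there are no links. If $\alpha\geq-1$, then $t_b>0$. Consequently, blow-up is eventual for every $\alpha\in[-1,-1/d[$.
\end{theo}

Blow-up is immediate for $\alpha<-1$ by \cite[Theorem 2]{BPSS}. In the notation of \cite[Open Problem 1]{BPSS}, we thus have $\alpha_*=-1$ at full density, instead of the predicted strict inequality, and $\alpha_c$ cannot be smaller than $-1/d$.

\subsubsection{Arbitrary density}

\begin{theo}\label{thm:dilute}
Let $\alpha<-1-1/d$. There exists $c_3=c_3(d,\alpha)$ such that, if a stationary solution of particle density $p\in\,]0,1]$ exists on $[0,T]$, then $T\leq c_3\,p^{-2-2/d}$.
\end{theo}

This halves the distance between the range $\alpha<-1-2/d$ of \cite[Theorem 2]{BPSS} and the range $\alpha<-1$ conjectured in \cite[Open Problem 3]{BPS}. That conjecture is not settled here.

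\section{Proof of the main theorems}\label{sec:proof}

\subsection{Proof of the theorem \ref{thm:blow} on blow-up at full density}

Only a lower bound on the rates is needed, so we work in a more general setting. A \textit{coarsening process} is an $(\cF_t)$-adapted process of partitions of $\Z^d$ into connected sets, still called clusters, which become coarser with time. It comes with counting processes $N_{x,y}$, indexed by the directed edges, which have intensities $\lambda_t(x,y)$ and no common jumps. After a jump of $N_{x,y}$, the sites $x$ and $y$ are in the same cluster. Any additional mergers are allowed. Let
\[\varphi(n)=n^{1/d-1}(1+\log_2n)^5.\]

\begin{prop}\label{pro:main}
Let $M=2^K$ with $K\in\{1,2,\ldots\}\cup\{\infty\}$, and let $\kappa>0$. Suppose that a coarsening process satisfies, for almost all $t\leq T$ and all neighbours $x,y$,
\begin{equation}\label{eq:lower}
\lambda_t(x,y)\geq\kappa\,\varphi(|C_t(x)|)\quad\text{whenever } y\notin C_t(x)\text{ and }|C_t(x)|<M.
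\end{equation}
Then $\Pro(|C_T(0)|<M)\leq c_1\exp(-\kappa T/256)$, where $c_1$ depends only on $d$.
\end{prop}

The proof is split into three lemmata. The first is geometric. For a finite connected set $C$, its \textit{filling} $\hat C$ is the complement of the unique infinite component of $\Z^d\setminus C$. Thus $\hat C$ is finite and connected, and its complement is connected. The \textit{contour} $\Gamma(C)$ is the set of undirected edges with exactly one end in $\hat C$. That end necessarily lies in $C$. Two edges are called \textit{adjacent} if they are sides of a common unit square.

\begin{lemm}\label{lem:geom}
Let $C$ and $D$ be finite, non-empty, and connected.
\begin{enumerate}
\item $|C|^{1-1/d}\leq|\Gamma(C)|\leq2d|C|$.
\item $\Gamma(C)$ is connected.
\item Suppose that $D\subset C$ or $D\cap C=\emptyset$, and that $C\not\subset\hat D$. Then $\hat D\subset\hat C$ or $\hat D\cap\hat C=\emptyset$.
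\end{enumerate}
\end{lemm}

\begin{proof}
1. The upper bound is clear. By the Loomis--Whitney inequality \cite{LW}, at least $|C|^{1-1/d}$ lines parallel to some axis meet $C$, and each of them contains an edge of $\Gamma(C)$.

2. This is classical, and we recall the argument of \cite{Tim}. Suppose that $\Gamma(C)$ splits into non-empty parts $\Gamma_1,\Gamma_2$ with no adjacency between them. Every unit square has an even number of sides in $\Gamma(C)$, hence in $\Gamma_1$. Unit squares generate the cycles modulo $2$, so every closed path uses $\Gamma_1$ an even number of times. But $\hat C$ and its complement are connected, so some closed path uses each of $\Gamma_1$ and $\Gamma_2$ exactly once.

3. If $D\subset\hat C$, the infinite connected set $\Z^d\setminus\hat C$ avoids $D$, hence $\hat D\subset\hat C$. Otherwise $D$ avoids $C$ and, being connected, lies in $\Z^d\setminus\hat C$. Then $\hat C$ is a connected set that avoids $D$ and has a point outside $\hat D$. Therefore it avoids $\hat D$.
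\end{proof}

We now give the clusters a timetable for doubling. Set
\[\theta_k=\frac1{8(k+1)^2},\qquad t_0=0,\qquad t_{k+1}=t_k+\theta_kT.\]
Then $\sum_{k\geq0}\theta_k<1/4$ and $t_k<T$. Starting from $U_0=\Z^d$, define recursively for $0\leq k<K$:
\begin{itemize}
\item a \textit{candidate of level $k$} is a cluster at time $t_k$ that meets $U_k$ and has fewer than $2^{k+1}$ sites;
\item it is \textit{late} if the cluster containing it at time $t_{k+1}$ still has fewer than $2^{k+1}$ sites;
\item $U_{k+1}$ is obtained from $U_k$ by removing the fillings of all late candidates of level $k$.
\end{itemize}
The set $U_k$ is $\cF_{t_k}$-measurable and, by induction,
\begin{equation}\label{eq:alive}
|C_{t_k}(x)|\geq2^k\quad\text{for all }x\in U_k.
\end{equation}
In particular, a candidate $C$ of level $k$ satisfies $2^k\leq|C|<2^{k+1}$. An edge of $\Gamma(C)$ is \textit{free for $C$} if its end outside $\hat C$ belongs to $U_k$. The candidate is \textit{exposed} if it has at least $\theta_k|\Gamma(C)|$ free edges.

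\begin{lemm}\label{lem:cost}
Let $x_1,\ldots,x_m\in\Z^d$. The probability that these sites belong to $m$ distinct late exposed candidates of level $k$ is at most $q_k^m$, where $q_k=\exp(-\kappa T(k+1)/128)$.
\end{lemm}

\begin{proof}
Condition on $\cF_{t_k}$, and suppose that the sites belong to $m$ distinct exposed candidates of level $k$. Orient the free edges of each of them outwards. The resulting directed edges are distinct, and by lemma \ref{lem:geom} there are at least $m\theta_k2^{k(1-1/d)}$ of them.

Let $(x,y)$ be such an edge, issued from a late candidate. By \eqref{eq:alive}, $C_{t_k}(x)$ and $C_{t_k}(y)$ are disjoint sets of at least $2^k$ sites each. Hence they have not merged by time $t_{k+1}$. During $]t_k,t_{k+1}]$, the process $N_{x,y}$ therefore makes no jump, while by \eqref{eq:lower} its intensity is at least $\frac\kappa2\,2^{-k(1-1/d)}(k+1)^5$.

Let $N_t$ be the total number of jumps on all our directed edges during $]t_k,t]$, and let $\Lambda_t$ be its compensator. If the $m$ candidates are late, then $N_{t_{k+1}}=0$ and
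\[\Lambda_{t_{k+1}}\geq\tfrac12\,m\kappa T\theta_k^2(k+1)^5=m\kappa T(k+1)/128.\]
Since $\id_{\{N_t=0\}}\exp(\Lambda_t)$ is a non-negative local martingale started at $1$, Markov's inequality gives the result.
\end{proof}

Lemma \ref{lem:cost} gives no control on candidates that are not exposed. The next lemma, which is deterministic, charges their lateness to exposed ones.

\begin{lemm}\label{lem:charge}
Suppose that $|C_T(0)|<M$. Then there is a finite family $\cK$ of late candidates such that the origin lies in the filling of one of them, the set $\Gamma=\bigcup_{C\in\cK}\Gamma(C)$ is connected, and
\begin{equation}\label{eq:half}
\sum_{C\in\cK,\ C\text{ exposed}}|\Gamma(C)|\geq\tfrac12|\Gamma|.
\end{equation}
\end{lemm}

\begin{proof}
We first show that if $C$ is a late candidate of level $k$, then every edge of $\Gamma(C)$ is free for $C$ or for a late candidate of lower level.

Let the edge be $\{x,y\}$, with $x\in C$ and $y\notin\hat C$. Let $j\leq k$ be the least level at which the filling of some late candidate $D$ contains $x$ or $y$. By minimality, $x,y\in U_j$. If $j=k$, the edge is free for $C$. Suppose that $j<k$. The partitions become coarser with time, so $D\subset C$ or $D\cap C=\emptyset$. Moreover $C$ meets $U_k$ and $\hat D$ does not, so $C\not\subset\hat D$. By lemma \ref{lem:geom}, $\hat D$ cannot contain both $x$ and $y$. The edge thus belongs to $\Gamma(D)$, and it is free for $D$ because both its ends are in $U_j$.

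By \eqref{eq:alive} and the hypothesis, the origin lies in the filling of a late candidate $C_0$. Let $\cK$ be the smallest family that contains $C_0$ and that contains, with each member $C$, every late candidate of lower level for which some edge of $\Gamma(C)$ is free. Candidates of the same level are disjoint, so an edge lies in at most two contours of each level. Since levels decrease in the construction, $\cK$ is finite. Each contour is connected and shares an edge with the contour that caused its inclusion, so $\Gamma$ is connected.

Every edge of $\Gamma$ is free for some member of $\cK$. Counting separately the members that are exposed and those that are not, we get
\begin{align*}
|\Gamma|&\leq\sum_{C\in\cK,\ C\text{ exposed}}|\Gamma(C)|+\sum_k\theta_k\sum_{C\in\cK\text{ of level }k}|\Gamma(C)|\\
&\leq\sum_{C\in\cK,\ C\text{ exposed}}|\Gamma(C)|+2|\Gamma|\sum_k\theta_k.
\end{align*}
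As $\sum_k\theta_k<1/4$, this proves \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of the proposition \ref{pro:main}]
We conclude by a count of Peierls type. Suppose that $|C_T(0)|<M$, take $\cK$ and $\Gamma$ from lemma \ref{lem:charge}, and let $n=|\Gamma|$. By \eqref{eq:half}, there is a level $k$ at which the contours of the exposed members of $\cK$ have total size at least $\theta_kn$. Let $m\geq1$ be the number of these members. Each of their contours has at most $d2^{k+2}$ edges, so $n\leq d2^{k+2}m/\theta_k$.

In each of these $m$ candidates, choose a site that is an end of an edge of $\Gamma$. Number the sites $x_1,\ldots,x_m$ along a depth-first tour of a spanning tree of $\Gamma$. The tour has at most $2n$ steps, and ends of edges that are $s$ steps apart are at distance at most $2s+1$. Hence $\sum_{i\geq2}\|x_i-x_{i-1}\|\leq4n+m$.

The ends of the edges of $\Gamma$ form a set of diameter at most $2n$. The origin belongs to a filling, so it lies on a segment joining two of them. Hence $\|x_1\|\leq2n$. With $x_0=0$, we obtain
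\begin{equation}\label{eq:tour}
\sum_{i=1}^m\|x_i-x_{i-1}\|\leq6n+m\leq R_km,\qquad R_k:=7d\,2^{k+2}/\theta_k.
\end{equation}
The number of sequences satisfying $\sum_{i}\|x_i-x_{i-1}\|\leq R_km$ is at most
\[\Big(\sum_{z\in\Z^d}\exp(1-\|z\|/R_k)\Big)^m\leq\big(3(1+2R_k)^d\big)^m\leq\exp(a(k+1)m),\]
for a constant $a=a(d)$.

Let $\rho=\exp(-\kappa T/256)$. If $\kappa T\geq256(a+1)$, then $\rho\leq1/2$ and $\exp(a(k+1))q_k\leq\rho^{k+1}$. Lemma \ref{lem:cost} then gives
\[\Pro(|C_T(0)|<M)\leq\sum_{k\geq0}\sum_{m\geq1}\rho^{(k+1)m}\leq4\rho.\]
For smaller values of $\kappa T$, the claimed bound is trivial provided that $c_1\geq\exp(a+1)$.
\end{proof}

\begin{proof}[Proof of the theorem \ref{thm:blow}]
Since $b_e(C)\leq|C|$, the rate \eqref{eq:rate} on an edge leaving a cluster of size $n$ is at least $n^{\beta-1}/(2d)$. As $\beta>1/d$, this is at least $\kappa\varphi(n)$ for some $\kappa=\kappa(d,\beta)>0$. After translating $x$ to the origin, statement 1 is proposition \ref{pro:main} with $M$ finite. A solution on $[0,T]$ satisfies \eqref{eq:lower} with $M=\infty$, and also $\Pro(|C_T(0)|<\infty)=1$. This gives statement 2.
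\end{proof}

\subsection{Proof of the theorems \ref{thm:sharp} and \ref{thm:eventual} on existence of solutions}

To prevent blow-up we surround every site by thick shells pierced by many holes. A shell then spends almost all its attempts on absorbing the particles in its holes.

For $k\geq2$, let
\[L_k=2^{4^k},\qquad w_k=2^{-k}L_k,\qquad V_k=L_k^d,\qquad s_k=2^{-k}V_k.\]
Let $(u_k)$ be distributed according to the Haar measure on the inverse limit of the groups $(\Z/L_k\Z)^d$. Translations act ergodically on this compact group, because $\Z^d$ is dense in it. The \textit{$k$-cubes} are the sets $z+\{0,\ldots,L_k-1\}^d$ with $z\equiv u_k \pmod{L_k}$.

The \textit{collar} of a $k$-cube is what remains after removing the concentric cube of side $L_k-2w_k$. A site of the collar is a \textit{hole} if all its coordinates relative to $z$ are even and the block of $3^d$ sites centred at it lies in the collar. The \textit{shell} is the collar without its holes. It is connected, since the collar is connected and a path can go round a hole inside its block. Counting in two opposite slabs of the collar shows that the shell has at least $s_k$ sites, and that the number of holes is
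\[h_k\geq(w_k/2-1)(L_k/2-1)^{d-1}\geq4^{-d}s_k.\]

As $L_k$ divides $w_j$ for $j>k$, a $k$-cube is either contained in a collar of higher level or disjoint from all of them. In the second case we call it \textit{visible}. The $k$-cube $Q_k$ containing the origin satisfies
\begin{equation}\label{eq:visible}
\Pro(Q_k\text{ is not visible})\leq\sum_{j>k}2d\,2^{-j}=2d\,2^{-k}.
\end{equation}
The shells of the visible cubes of all levels are pairwise disjoint. We take them as initial clusters, each with a spanning tree fixed once for each level. All other sites are singletons. This initial law is stationary and ergodic. From now on, ``shell'' means the shell of a visible cube.

We shall use the following property.
\begin{quote}
$(*)$\quad If an edge $\{x,y\}$ leaves a visible $k$-cube containing $x$, then $x$ is in the shell of this cube and $y$ is in a shell of level at least $k$.
\end{quote}
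Indeed, the outer layer of a cube contains no hole. This settles the case of $x$, and that of $y$ when its $k$-cube is visible. Otherwise, the highest collar containing $y$ belongs to a visible cube. It does not contain $x$, so $y$ is not one of its holes.

\begin{lemm}\label{lem:wall}
Let $0<\beta<1/d$ and $T>0$. There are numbers $\varepsilon_k(T)$, tending to $0$ as $k\to\infty$, such that in every $M$-truncated process started from this law
\[\Pro(\text{some link leaves }Q_k\text{ at time }T)\leq\varepsilon_k(T).\]
\end{lemm}

\begin{proof}
Write $V=V_k$ and $L=L_k$. The \textit{density} of a translation-covariant family of links made during $[0,T]$ is the expected number of its members with tail $0$. By mass transport, the expected number of its members with tail in $Q_k$ is $V$ times the density. A cluster $D$ makes links at rate at most $|D|^\beta$. Spreading this rate evenly over $D$ shows that
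\begin{equation}\label{eq:big}
\text{the links made by clusters of size at least $s$ have density at most }Ts^{\beta-1}.
\end{equation}

Let $h=h_k\exp(-T)/4$. Call a visible $k$-cube \textit{worn} if fewer than $h$ of its holes are singletons at time $T$. Call a hole \textit{quiet} if its outgoing edges carry no Poisson point in $]0,T]\times\,]0,1/(2d)]$. The number of quiet holes of a cube is binomial with mean $4h$. By Chebyshev's inequality, it is less than $2h$ with probability at most $1/h$. A quiet hole remains a singleton until it is absorbed by a link made by the cluster of the surrounding shell, which has size at least $s_k$. By \eqref{eq:big} and Markov's inequality,
\begin{equation}\label{eq:worn}
\Pro(Q_k\text{ is visible and worn})\leq\frac{1+VTs_k^{\beta-1}}h\leq\frac{1+2^kTV^\beta}h.
\end{equation}

Call \textit{escape} a link with exactly one end in some visible $k$-cube. By $(*)$, a cluster $D$ making an escape contains a shell of level at least $k$. By \eqref{eq:big}, the escapes made by clusters containing a shell of higher level have density at most $Ts_{k+1}^{\beta-1}$.

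Consider now a finite cluster $D$, at some time $t\leq T$, that contains $n\geq1$ shells of level $k$ and none of higher level. By $(*)$, it lies in the union of the corresponding $n$ cubes, so $|D|^\beta\leq nV^\beta$. It has at most $nL^{d-1}$ edges of each direction on which it can make an escape. If at most half of the $n$ cubes are worn, then $b_e(D)\geq nh/2$ for every $e$. If more than half are worn, we simply bound the escape rate by $|D|^\beta$. In both cases, $D$ makes escapes at rate at most
\[\sum_Q2V^\beta\Big(\frac{L^{d-1}}h+\id_{\{Q\text{ is worn}\}}\Big),\]
where the sum runs over its $n$ cubes. Spread each term evenly over the $V$ sites of $Q$. Together with \eqref{eq:worn}, this shows that the density $\delta$ of all escapes satisfies
\begin{align*}
V\delta&\leq TVs_{k+1}^{\beta-1}+2TV^\beta\,\frac{L^{d-1}+1+2^kTV^\beta}h\\
&\leq c\,4^k\big(V^{-1}+V^{\beta-1/d}+V^{2\beta-1}\big),
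\end{align*}
with $c=c(d,T)$. We have used $V_{k+1}=V^4$ and $\beta<1/2$. The right-hand side tends to $0$ because $\beta<1/d\leq1/2$.

No initial link leaves a visible cube, and an escape touches at most two $k$-cubes. The probability in the statement is therefore at most $2V\delta$ plus the bound \eqref{eq:visible}.
\end{proof}

\begin{proof}[Proof of the theorem \ref{thm:sharp}]
Choose increasing sequences $(k_j)$ and $(M_j)$ with $\varepsilon_{k_j}(j)\leq2^{-j}$ and $M_j>V_{k_j}$. Build all the truncated processes from the same Poisson points.

Suppose that no link leaves a given $k_j$-cube at time $j$, in either the $M_j$-truncated or the $M_{j+1}$-truncated process. Then the two processes agree in this cube on $[0,j]$. Indeed, the rate \eqref{eq:rate} depends only on the cluster of the tail, neither truncation acts in the cube, and only finitely many Poisson points are relevant there.

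By lemma \ref{lem:wall} and the Borel--Cantelli lemma, almost surely, for every $x$ and $T$, the trajectory $(C_t(x))_{t\leq T}$ consists of finite clusters and does not depend on $j$ for large $j$. The limit is adapted and follows the graphical rule with the untruncated rates. It is the required solution.
\end{proof}

\begin{proof}[Proof of the theorem \ref{thm:eventual}]
Since $\beta\leq1$, the dynamics can be driven by independent rate-one clocks on the sites. When the clock of $x$ rings, the cluster $C$ of $x$ makes an attempt with probability $|C|^{\beta-1}$. All choices are made with independent marks attached to the rings.

Let $n(A)$ be the number of rings in a set $A$ during $[0,T]$. There are at most $(2d)^{2m}$ connected sets of $m$ sites containing a given site. For $T<1/4$, each satisfies $n(A)\geq m/4$ with probability at most $(12T)^{m/4}$, by the Chernoff bound. Fix $T>0$ so small that $(2d)^2(12T)^{1/4}\leq1/2$. Almost surely, every site then belongs to only finitely many finite connected sets with $n(A)\geq|A|/4$.

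Call a finite connected set \textit{busy} if $n(A)\geq|A|/2$. Consider the equivalence relation on $\Z^d$ generated by membership of a common busy set. Two distinct equivalent sites are joined by a shortest chain of successively intersecting busy sets. No site lies in more than two sets of such a chain, so its union $A$ satisfies $n(A)\geq|A|/4$. Hence all equivalence classes are finite.

In each class, process the finitely many rings in chronological order. A cluster $C$ has used $|C|-1$ rings at its own sites. If it makes a link to a site $y$, then $n(C\cup\{y\})\geq|C|$, so $C\cup\{y\}$ is busy and $y$ is in the same class. The construction therefore never leaves a class. The same procedure, run with the rings up to any earlier time, gives the same trajectory up to that time, so the process is adapted. It is a solution on $[0,T]$, and $t_b>0$. The last assertion follows from theorem \ref{thm:blow}.
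\end{proof}

\subsection{Proof of the theorem \ref{thm:dilute} on blow-up at arbitrary density}

We bound the time spent by the mass in each dyadic range of sizes by means of a bounded function with a positive drift, as in the Lyapunov criteria for explosion of Markov chains \cite{MP}. We then sum over the ranges, as in proofs of gelation for the Smoluchowski equation \cite{EMP,Fou}.

Fix a stationary solution on $[0,T]$. For an integer $m\geq1$, let $A_t$ be the union of the clusters whose size at time $t$ is in $[m,2m[$, and let $\mu_m(t)=\Pro(0\in A_t)$.

\begin{lemm}\label{lem:pair}
There is $c=c(d)$ such that, for every even integer $N\geq2$,
\[\int_0^T\mu_m(t)^2\,dt\leq c\,mN^{-d/2}\int_0^T\mu_m(t)\,dt+c\,m^{-\beta}\big(N+m\sqrt N\big).\]
\end{lemm}

\begin{proof}
Let $\pi_n$ be the law after $n$ steps of the simple random walk started at $0$ with holding probability $1/2$. Set $w=\frac12\sum_{n<N}\pi_n$. Then $w$ is even and non-negative, $\sum_zw(z)=N/2$, and
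\begin{equation}\label{eq:lap}
\frac1{2d}\sum_e\big(w(z+e)-w(z)\big)=\pi_N(z)\quad\text{for }z\neq0.
\end{equation}
We use the standard bounds $\sup_z\pi_N(z)\leq cN^{-d/2}$ and $\sum_z|\pi_n(z+e)-\pi_n(z)|\leq c(n+1)^{-1/2}$; see \cite[\S2.4]{LL}. The second one gives $\sum_z|w(z+e)-w(z)|\leq c\sqrt N$.

Label the particles by their initial positions. Let $X_i(t)$ be the position of particle $i$, let $I_i(t)=\id_{\{X_i(t)\in A_t\}}$, and let $S(t)$ be the set of labels in the cluster of particle $0$. Any term involving an absent label is zero. Our Lyapunov function is
\[\Phi(t)=I_0(t)\sum_jI_j(t)\,w\big(X_0(t)-X_j(t)\big)\in[0,N/2].\]

When a link is made, no particle moves, and the jump of $\Phi$ satisfies
\[|\Delta\Phi|\leq\frac N2|\Delta I_0|+\sum_j|\Delta I_j|\,w(X_0-X_j).\]
Each $I_j$ changes at most twice. By mass transport, these jumps have expected total absolute value at most $2N$.

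All other jumps of $\Phi$ are caused by moves of clusters of size less than $2m$ within a fixed distance of $X_0$. They occur at a bounded rate. If $I_0=1$ and the cluster of particle $0$ moves by $e$, then $\Phi$ increases by
\[D_e=\sum_{j\notin S}I_j\big(w(X_0+e-X_j)-w(X_0-X_j)\big),\qquad|D_e|\leq c\sqrt N.\]
By mass transport and the symmetry of $w$, the moves of the other clusters contribute the same expected drift. Consequently,
\[2\,\E\int_0^TI_0\,\frac{|S|^\beta}{2d}\sum_{e\text{ not blocked}}D_e\,dt\leq\frac N2+2N.\]

Each blocked attempt increases $|S|$, so the cluster of particle $0$ makes at most $m$ of them while $I_0=1$. Taking compensators,
\[\E\int_0^TI_0\,\frac{|S|^\beta}{2d}\sum_{e\text{ blocked}}|D_e|\,dt\leq c\,m\sqrt N.\]
We may thus sum over all directions. Distinct particles occupy distinct sites, so \eqref{eq:lap} applies and gives
\begin{equation}\label{eq:drift}
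m^\beta\int_0^T\E\Big[I_0\sum_{j\notin S}I_j\,\pi_N(X_0-X_j)\Big]dt\leq c\big(N+m\sqrt N\big).
\end{equation}

Transporting mass from the label of a particle to its position gives $\E I_0(t)=\mu_m(t)$. In the same way, since $\pi_N=\pi_{N/2}*\pi_{N/2}$,
\begin{align*}
\E\Big[I_0\sum_jI_j\,\pi_N(X_0-X_j)\Big]&=\sum_z\pi_N(z)\,\Pro(0,z\in A_t)\\
&=\E\Big[\Big(\sum_{z\in A_t}\pi_{N/2}(z)\Big)^2\Big]\geq\mu_m(t)^2.
\end{align*}
The terms with $j\in S$ contribute at most $c\,mN^{-d/2}\mu_m(t)$ to the left-hand side. Substituting into \eqref{eq:drift} proves the lemma.
\end{proof}

\begin{proof}[Proof of the theorem \ref{thm:dilute}]
Let $\gamma=(\beta-1-1/d)/3>0$, let $R\geq1$, and put $Y_m=\int_0^T\mu_m(t)\,dt$. Apply lemma \ref{lem:pair} with $N$ the least even integer that is at least $R^2m^{2/d+2\gamma}$. The Cauchy--Schwarz inequality gives
\[Y_m^2/T\leq cR^{-d}m^{-d\gamma}\,Y_m+cR^2m^{-\gamma},\]
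and therefore $Y_m\leq cTR^{-d}m^{-d\gamma}+c\sqrt T\,Rm^{-\gamma/2}$.

All clusters are finite, so the $Y_m$ with $m=1,2,4,\ldots$ add up to $pT$. Hence $pT\leq c'TR^{-d}+c'R\sqrt T$ for some $c'=c'(d,\beta)\geq1$. Choosing $R=(2c'/p)^{1/d}$ yields $\sqrt T\leq(2c'/p)^{1+1/d}$.
\end{proof}

\section{Application to some neighbouring models}\label{sec:appl}

Proposition \ref{pro:main} requires neither the Markov property nor the exact form of the rates. We record two consequences, both at full density.

\subsection{Other clocks and other linking rules}\label{ssec:rules}

\begin{prop}
Suppose that, for some $c>0$, a cluster of size $n$ makes attempts at rate at least $c\,n^{1/d}(1+\log_2n)^5$, and that an attempt selects each edge leaving the cluster with probability at least $c/n$. Then no solution exists beyond a time depending only on $c$ and $d$.
\end{prop}

\begin{proof}
Condition \eqref{eq:lower} holds with $\kappa=c^2$ and $M=\infty$.
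\end{proof}

This covers the uniform choice among all the edges leaving the cluster. It also covers the rule in which a direction is drawn first and the link is chosen uniformly among all the edges leading to the clusters that block this direction, which is the other possible reading of the formal definition in \cite{BPSS}. In both cases each edge has probability at least $1/(4d^2n)$.

\subsection{Processes with a random life time}

One may prefer to run the model only up to a stopping time $\zeta$, before which all clusters are finite.

\begin{prop}
If $\alpha<-1/d$, every such process satisfies $\Pro(\zeta>T)\leq c_1\exp(-c_2T)$ for all $T>0$.
\end{prop}

\begin{proof}
Merge all of $\Z^d$ into one cluster at time $\zeta$. The result is a coarsening process satisfying \eqref{eq:lower} with $M=\infty$, in which $C_T(0)$ is finite on $\{\zeta>T\}$.
\end{proof}

Three questions are left open. The first is the critical value $\alpha=-1/d$ itself. The second is whether isolated particles at full density avoid blow-up when $\alpha$ is negative and close to $0$, that is, whether $\alpha_c<0$. The third is the behaviour of the Bernoulli initial condition of density $p<1$ for $-1-1/d\leq\alpha<0$.

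\end{document}
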